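\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{\bf Uniqueness and nonexistence for semipositone $p$-Laplacian problems in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that $p$-sublinear semipositone $p$-Laplacian problems in an arbitrary smooth bounded domain have exactly one nonnegative solution when the parameter is large, and that $p$-superlinear ones have none. Every $p \in (1,\infty)$ is allowed, and the reaction term may tend to $-\infty$ at zero. The proofs combine uniform $C^{1,\theta}$ estimates with an extension of the Gidas--Ni--Nirenberg monotonicity theorem to $p$-Laplace equations whose reaction term is merely continuous and changes sign.
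\end{abstract}

\section{Introduction}

Let $\Omega \subset \R^N$, $N \ge 2$, be a smooth bounded domain, let $1 < p < \infty$ and $\lambda > 0$, and consider the problem
\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta_p\, u & = \lambda f(u) && \text{in } \Omega\\
u & \ge 0 && \text{in } \Omega\\
u & = 0 && \text{on } \partial\Omega.
\end{aligned}\right.
\end{equation}
It is called semipositone if $f(0^+) < 0$, and infinite semipositone if $f(0^+) = -\infty$. The model case is $f(t) = t^{q-1} - 1$. It is equivalent by scaling to $-\Delta_p\, u = u^{q-1} - \mu$ with $\lambda = \mu^{(q-p)/(q-1)}$, so large $\lambda$ means small $\mu$ when $1 < q < p$ and large $\mu$ when $q > p$.

Two questions about large $\lambda$ go back to the early work on these problems. Is the solution unique when $f$ is $p$-sublinear at infinity? Do all solutions disappear when $f$ is $p$-superlinear? For $p = 2$ and a ball, where solutions are radial by Castro and Shivaji \cite{CS89}, affirmative answers were given by Ali et al.\ \cite{ACS} and Brown et al.\ \cite{BCS}. Still for $p = 2$, Castro et al.\ \cite{CHS} proved uniqueness for concave $f$ in domains with convex outer boundary, and Dancer and Shi \cite{DaS} treated both questions beyond the radial setting for smooth $f$ with prescribed behavior at infinity. When $p \ne 2$ or $f(0^+) = -\infty$, there are many existence results in general domains (see, e.g., \cite{CFL,Hai,LSY,PSS}), but the uniqueness and nonexistence results known to us require a special geometry (see Chu et al.\ \cite{ChuHS} and Chhetri and Girg \cite{CG}). Here we answer both questions for every $p$ and every smooth bounded domain, including the infinite semipositone case.

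Throughout, $f$ is of one of two types. It is \emph{regular} if it is continuous on $[0,\infty)$. It is \emph{singular} if it is continuous on $(0,\infty)$, nondecreasing near $0$, and $f(0^+) = -\infty$. A solution of \eqref{P} is a function $u \in C^1(\ov\Omega)$ that satisfies the sign and boundary conditions and solves the equation in the sense of distributions. For singular $f$ we also require $u > 0$ in $\Omega$. For regular $f$, all bounded weak solutions belong to $C^1(\ov\Omega)$ by Lieberman \cite{Li}. We extend solutions by zero outside $\Omega$. Our hypotheses are the following.
\begin{itemize}
\item[(F1)] $f(0^+) < 0$, and there are $0 < \beta_0 \le \beta$ such that $f < 0$ on $(0,\beta_0)$, $f = 0$ on $[\beta_0,\beta]$, and $f > 0$ on $(\beta,\infty)$.
\item[(F2)] $f$ is locally Lipschitz on $(0,\infty)$, and $\limsup_{t \to 0} t^{1+\alpha} f'(t) < \infty$ for some $\alpha \in (0,1)$.
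\item[(F3)] $f$ is nondecreasing for large $t$,
\[
\lim_{t \to \infty} \frac{f(t)}{t^{p-1}} = 0, \qquad \text{and} \qquad \liminf_{t \to \infty}\, \big[(p-1) f(t) - t f'(t)\big] > 0.
\]
\end{itemize}

\begin{theorem} \label{T1}
Assume {\em (F1)--(F3)}. Then there is a $\lambda^\ast > 0$ such that problem \eqref{P} has exactly one solution for each $\lambda > \lambda^\ast$. This solution is positive in $\Omega$.
\end{theorem}

\begin{theorem} \label{T2}
Assume {\em (F1)} and $\liminf_{t \to \infty} f(t)/t^{p-1} > 0$. Then there is a $\lambda^\ast > 0$ such that problem \eqref{P} has no solution for $\lambda > \lambda^\ast$.
\end{theorem}

Given (F1), condition (F3) holds under the customary assumption that, for large $t$, $f(t)$ is nondecreasing and $f(t)/t^r$ is nonincreasing for some $r < p-1$. So Theorem \ref{T1} covers $t^r - 1$ and $t^r - t^{-\alpha}$ for $0 < r < p-1$ and $0 < \alpha < 1$, as well as $\log t$. When $p \ge 2$, it covers every regular, concave, nondecreasing $f$ with $f(0) < 0 < \sup f$ and $f(t)/t \to 0$. Theorem \ref{T2} requires no upper bound on the growth of $f$. As far as we know, for singular $f$ both theorems are new also when $p = 2$. Both fail for $N = 1$, where solutions with interior zeros exist for arbitrarily large $\lambda$ (see \cite{CS88}).

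We will deduce these results from a monotonicity theorem. Let $\nu$ be the outer unit normal of $\Omega$. Let $\mathcal P$ be the set of $(a,b,e) \in \partial\Omega \times \partial\Omega \times S^{N-1}$ such that either $b - a$ is a positive multiple of $e$, or $a = b$ and $\nu(a) \cdot e = 0$. Set
\[
s(e) = \max \set{\tfrac12\, (a + b) \cdot e : (a,b,e) \in \mathcal P}.
\]
This is the usual critical position of a hyperplane $\set{x \cdot e = s}$ arriving from $s = +\infty$: the first one at which it is orthogonal to $\partial\Omega$ or the reflected cap touches $\partial\Omega$. Since $\mathcal P$ is compact, $s(e)$ is upper semicontinuous in $e$.

\begin{theorem} \label{T3}
Let $f$ be regular or singular, and assume that
\begin{equation} \label{H}
\liminf_{t \searrow c}\, \frac{f(t)}{(t-c)^{p-1}} > -\infty \quad \text{whenever } f(c) = 0.
\end{equation}
If $u$ solves \eqref{P}, $e \in S^{N-1}$, and $s \ge s(e)$, then
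\[
u(x) \le u\big(x - 2\,(x \cdot e - s)\, e\big) \quad \text{whenever } x \cdot e > s.
\]
In particular, $u$ is nonincreasing in the direction $e$ in $\set{x \cdot e \ge s(e)}$.
\end{theorem}

If $\Omega$ is strictly convex and symmetric about $\set{x_1 = 0}$, then $s(\pm e_1) = 0$, so all solutions are even in $x_1$ and nonincreasing in $|x_1|$. Condition \eqref{H} holds if $f$ satisfies (F1), if $f \ge 0$, or if $p \le 2$ and $f$ is locally Lipschitz. For positive solutions and locally Lipschitz $f$, the conclusion of Theorem \ref{T3} is due to Gidas et al.\ \cite{GNN} when $p = 2$, to Damascelli and Pacella \cite{DP} when $p < 2$, and to Damascelli and Sciunzi \cite{DS} when $p > 2$ and $f > 0$ (see also Sciunzi \cite{Sc}). Brock \cite{Br} obtained radial symmetry in balls without the Lipschitz assumption, and Dolbeault and Felmer \cite{DF} proved monotonicity up to radial cores for a class of non-Lipschitz semilinear equations. Some condition at the zeros of $f$ is necessary, because of the known examples of nonsymmetric solutions with a plateau (see \cite{Br,GNN}).

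The proof of Theorem \ref{T1} is built on an idea of Perera et al.\ \cite{PSS}. They view a semipositone problem as a perturbation of a positone one, prove a uniform $C^{1,\theta}$ estimate, and use $C^1$ convergence to carry the Hopf lemma back from the limit problem. Lemma \ref{L1} is a version of this idea that we apply to all solutions of \eqref{P} at once. It shows that $|\nabla u|/u$ is comparable to $1/\operatorname{dist}(x,\partial\Omega)$ in a boundary strip independent of $\lambda$. The identity of D\'{\i}az and Sa\'{a} \cite{DiS} and a Hardy inequality then give uniqueness.

In \cite{PSS} the solution is a mountain pass point, and its energy keeps it away from zero. We have no such information about an arbitrary solution, and must rule out solutions that stay small or oscillate about the zeros of $f$. This is the role of Theorem \ref{T3}. The comparison principles behind the method of moving planes are not available under our hypotheses, so we use a one-sided version of Brock's continuous Steiner symmetrization \cite{Br}, run at constant speed as in Carrillo et al.\ \cite{CHVY}. Unlike the full symmetrization, it is admissible in domains with no symmetry. It shows that monotonicity can fail only on annuli where $u$ is radial, and we then exclude such annuli.

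\begin{remark}
We do not know whether the symmetry statement following Theorem \ref{T3} remains true, under \eqref{H} alone, in symmetric domains that are only convex in the $x_1$-direction.
\end{remark}

\section{Preliminaries}

For a smooth bounded domain $D$, let $d_D$ be the distance to $\partial D$, and write $d = d_\Omega$. We will use the following known results.
\begin{itemize}
\item[(A)] \emph{Comparison.} Let $G$ be a bounded open set and $v, w \in W^{1,p}(G) \cap C(\ov G)$. If $-\Delta_p\, v \le -\Delta_p\, w$ in $G$ and $v \le w$ on $\partial G$, then $v \le w$ in $G$.
\item[(B)] \emph{Strong maximum principle and Hopf lemma} \cite{Va}. Let $w \in C^1(\ov D)$ with $w \ge 0$, $w \not\equiv 0$, $\Delta_p\, w \in L^\infty_{\rm loc}(D)$, and $-\Delta_p\, w + K w^{p-1} \ge 0$ for some $K \ge 0$. Then $w > 0$ in $D$, and the inner normal derivative of $w$ is positive at each zero of $w$ on $\partial D$.
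\item[(C)] \emph{Regularity} \cite[Lemma 3.1]{Hai}. Let $\alpha \in (0,1)$ and $|h| \le K d_D^{-\alpha}$. Then the solution $w \in W^{1,p}_0(D)$ of $-\Delta_p\, w = h$ satisfies $\|w\|_{C^{1,\theta}(\ov D)} \le C$, where $\theta \in (0,1)$ and $C$ depend only on $p, \alpha, K, D$. (This solution exists and is unique since $h \in W^{-1,p'}(D)$ by Hardy's inequality.)
\item[(D)] \emph{Picone's inequality} \cite{AH}. If $w \in C^1(\ov D)$ is positive and $-\Delta_p\, w \ge \kappa\, w^{p-1}$ in $D$, then $\kappa \le \lambda_1(D)$, the first Dirichlet eigenvalue of $-\Delta_p$ in $D$.
\item[(E)] \emph{The Bourgain--Brezis--Mironescu formula} \cite{BBM}. If $v \in L^p(\R^N)$ has compact support, then
\[
\lim_{\eps \to 0}\, \eps^{-N-p} \iint_{|x-y| < \eps} |v(x) - v(y)|^p\, dx\, dy = C_{N,p} \int_{\R^N} |\nabla v|^p\, dx,
\]
where $C_{N,p} > 0$ and the right-hand side is $+\infty$ if $v \notin W^{1,p}(\R^N)$.
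\end{itemize}
We also need the standard inequality
\begin{equation} \label{Q}
Q(\xi,\eta) := |\xi|^p - |\eta|^p - p\, |\eta|^{p-2}\, \eta \cdot (\xi - \eta) \ge c_p\, (|\xi| + |\eta|)^{p-2}\, |\xi - \eta|^2,
\end{equation}
which holds with some $c_p > 0$ for all $\xi, \eta \in \R^N$ not both zero.

If $u$ solves \eqref{P}, then $f(u) \in L^1(\Omega)$, also when $f$ is singular. Indeed, $f(u)$ is bounded above. Testing the equation with cutoff functions $0 \le \eta_j \nearrow 1$ such that $\int |\nabla \eta_j|\, dx$ is bounded shows that $\int f(u)\, \eta_j\, dx$ is bounded, and the claim follows. So every function in $W^{1,p}_0(\Omega) \cap L^\infty(\Omega)$ is an admissible test function.

The next lemma is the form in which we use the idea of \cite{PSS}.

\begin{lemma} \label{L1}
Given $D$, $\alpha \in (0,1)$, and $K \ge 1$, there are $\mu, \delta, C > 0$ with the following property. If $w \in W^{1,p}_0(D)$ satisfies
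\[
-\mu\, d_D^{-\alpha} \le -\Delta_p\, w \le K \quad \text{in } D, \qquad \sup_D w \ge 1/K,
\]
then $w \in C^1(\ov D)$ and
\[
\frac{d_D}{C} \le w \le C d_D \quad \text{in } D, \qquad \frac1C \le |\nabla w| \le C \quad \text{in } \set{d_D < \delta}.
\]
\end{lemma}

\begin{proof}
For $\mu \le 1$, the regularity and the upper bounds follow from (C). Suppose that for each $j$, one of the lower bounds fails for some $w_j$ with $\mu = \delta = 1/j$ and $C = j$. By (C), a subsequence of $(w_j)$ converges in $C^1(\ov D)$ to a function $w$ with $0 \le -\Delta_p\, w \le K$, $w = 0$ on $\partial D$, and $\sup w \ge 1/K$. By (A) and (B), there are $\delta_0, \kappa > 0$ such that
\[
\nabla w \cdot \nabla d_D \ge 2\kappa \quad \text{in } \set{d_D \le \delta_0}, \qquad w \ge 2 \kappa\, d_D \quad \text{in } \set{d_D \ge \delta_0}.
\]
For large $j$, the same inequalities hold for $w_j$ with $\kappa$ in place of $2\kappa$. Then $|\nabla w_j| \ge \kappa$ in $\set{d_D \le \delta_0}$, and integrating along normals gives $w_j \ge \kappa\, d_D$ in all of $D$. This is a contradiction.
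\end{proof}

\begin{lemma} \label{L2}
Given $D$, $\alpha \in (0,1)$, and $\gamma > 0$, there are $\mu, C > 0$ and $\phi_D \in C^1(\ov D)$ such that
\[
-\Delta_p\, \phi_D = \gamma - \mu\, d_D^{-\alpha} \quad \text{and} \quad \phi_D \ge d_D/C \quad \text{in } D, \qquad \phi_D = 0 \quad \text{on } \partial D.
\]
\end{lemma}

\begin{proof}
By (C) and uniqueness, the solution of this Dirichlet problem converges uniformly, as $\mu \to 0$, to the positive solution for $\mu = 0$. So Lemma \ref{L1} applies with a fixed $K$ for all small $\mu$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We may assume that $\lambda = 1$. Fix a solution $u$, and let $L > 0$ be a Lipschitz constant for $u$ on $\R^N$. First we construct the rearrangement. Choose coordinates $x = (x_1,x')$ with $e = e_1$, and fix $s > s(e)$.

Let $A \subset \R$ be a finite union of bounded open intervals with disjoint closures. Let each interval move to the left with unit speed while its midpoint is greater than $s$, and let it rest otherwise. When intervals touch, merge them into a single open interval and continue by the same rule. Only finitely many stops and mergers occur. Denote by $A^t$ the set obtained at time $t \ge 0$. Clearly $|A^t| = |A|$.

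If $A$ and $B$ are two such sets and $\eps > 0$, then
\begin{equation} \label{mono}
|A^t \cap B^t| \quad \text{and} \quad \int_{A^t} \int_{B^t} \mathbf 1_{\set{|x_1 - y_1| < \eps}}\, dy_1\, dx_1 \quad \text{are nondecreasing in } t.
\end{equation}
Indeed, both quantities are continuous in $t$. Between consecutive stops and mergers, each is a sum over pairs of intervals of fixed lengths, and each term is a nonincreasing function of the distance between the two midpoints. This distance does not increase, because if just one of the two intervals moves, then it is the one whose midpoint lies further to the right.

It follows from \eqref{mono} that $A \mapsto A^t$ preserves inclusion and does not increase the measure of symmetric differences. Every point travels to the left by at most $t$, and $A^t$ contains $I^t$ for each component $I$ of $A$. Hence
\begin{equation} \label{speed}
[x_1,x_1 + t] \subset A \implies x_1 \in A^t \implies [x_1,x_1 + t] \cap \ov A \ne \emptyset.
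\end{equation}

Let $\mathcal R$ be the set of pairs $(x',c)$ such that $c > 0$ is a regular value of $u(\cdot,x')$. This set is open, and for each $x'$ it contains $(x',c)$ for a.e.\ $c > 0$ by Sard's theorem in one variable. For $(x',c) \in \mathcal R$, the set $A(x',c) = \set{x_1 : u(x_1,x') > c}$ is of the above type. Define
\[
u^t(x_1,x') = \int_0^\infty \mathbf 1_{A(x',c)^t}(x_1)\, dc.
\]
The integrand depends continuously on $(x',c) \in \mathcal R$ as an element of $L^1(\R)$, so $u^t$ is measurable. The sets $A(x',c)^t$ are nested in $c$ and have the same measure as $A(x',c)$. Therefore $\set{u^t(\cdot,x') > c} = A(x',c)^t$ up to a null set for all $(x',c) \in \mathcal R$.

\begin{lemma} \label{L3}
We have $u^t \in W^{1,p}_0(\Omega)$, and
\[
\int_\Omega Q(\nabla u^t,\nabla u)\, dx = o(t) \quad \text{as } t \to 0.
\]
\end{lemma}

\begin{proof}
The set $A(x',c)$ lies in finitely many components of $\set{x_1 : (x_1,x') \in \Omega}$. An interval whose endpoints lie on $\partial\Omega$ has its midpoint at or to the left of $s(e)$, so the union of these components, with any common endpoints filled in, does not move. Thus $u^t = 0$ a.e.\ outside $\Omega$, and $u^t$ and $u$ have the same distribution in $\Omega$. By \eqref{speed},
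\begin{equation} \label{Lt}
|u^t - u| \le L t.
\end{equation}

For $a, b \ge 0$,
\[
|a - b|^p = a^p + b^p - p\,(p-1) \int_0^a \! \int_0^b |c - \tilde c|^{p-2}\, d\tilde c\, dc.
\]
We insert $a = u^t(x)$, $b = u^t(y)$ and integrate over $\set{|x - y| < \eps}$. The first two terms give integrals that do not depend on $t$. To the third we apply \eqref{mono} for fixed $x', y', c, \tilde c$, with $(\eps^2 - |x' - y'|^2)^{1/2}$ in place of $\eps$. This gives
\[
\iint_{|x-y| < \eps} |u^t(x) - u^t(y)|^p\, dx\, dy \le \iint_{|x-y| < \eps} |u(x) - u(y)|^p\, dx\, dy.
\]
By (E), $u^t \in W^{1,p}(\R^N)$ and $\int |\nabla u^t|^p\, dx \le \int |\nabla u|^p\, dx$. Since $\Omega$ is smooth, $u^t \in W^{1,p}_0(\Omega)$.

Let $F$ be a primitive of $f$. Then $|F(u)| \le C\,(1 + |f(u)|)$, so $F(u) \in L^1(\Omega)$, and $\int_\Omega F(u^t)\, dx = \int_\Omega F(u)\, dx$. Testing \eqref{P} with $u^t - u$ and using \eqref{Lt}, we get
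\begin{align*}
\int_\Omega Q(\nabla u^t,\nabla u)\, dx & \le -p \int_\Omega f(u)\, (u^t - u)\, dx\\
& = p \int_\Omega \big[F(u^t) - F(u) - f(u)\, (u^t - u)\big]\, dx \le p L t \int_\Omega \omega_t\, dx,
\end{align*}
where $\omega_t(x)$ is the oscillation of $f$ between $u(x)$ and $u^t(x)$. If $f$ is regular, then $\omega_t \to 0$ uniformly. If $f$ is singular, then $\omega_t \to 0$ pointwise in $\Omega$, and
\[
\omega_t \le C\, \big(1 + |f(u)| + |f(u^t)|\big) \quad \text{a.e.}
\]
since $f$ is monotone near $0$. The right-hand side is equi-integrable because $f(u^t)$ has the same distribution as $f(u) \in L^1(\Omega)$. In both cases $\int_\Omega \omega_t\, dx \to 0$.
\end{proof}

A \emph{chord} of level $c > 0$ and direction $e$ is a segment $[a,b] \subset \R^N$ such that $b - a$ is a positive multiple of $e$, $u(a) = u(b) = c$, and $u > c$ between $a$ and $b$. We call it \emph{advanced} if $\frac12\, (a + b) \cdot e > s(e)$, and \emph{transversal} if $\partial_e u(a) > 0 > \partial_e u(b)$. Our goal is to show that there are no advanced chords. For $v \ne 0$, let $\sigma_v\, \xi = \xi - 2\, (\xi \cdot v)\, v/|v|^2$. The next lemma says that advanced chords have Brock's local symmetry property.

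\begin{lemma} \label{L4}
If $[a,b]$ is an advanced chord, then $\nabla u(b) = \sigma_{b-a} \nabla u(a)$. Moreover, $[a,b]$ is a limit of transversal advanced chords of the same direction.
\end{lemma}

\begin{proof}
Let the chord have direction $e = e_1$ and level $c_0$, and let it lie on the line $x' = x_0'$. Choose $c_j \searrow c_0$ with $(x_0',c_j) \in \mathcal R$. The chords of level $c_j$ on this line that contain the midpoint of $[a,b]$ are transversal and converge to $[a,b]$, so they are advanced for large $j$. This proves the second assertion. It also reduces the first to the case $\zeta_0 := (x_0',c_0) \in \mathcal R$.

For $\zeta = (x',c)$ in a small ball $V$ about $\zeta_0$, the set $A(\zeta)$ consists of a fixed number of intervals. Their endpoints are $C^1$ functions of $\zeta$, and the gaps between them are bounded below. Write the interval corresponding to our chord as $(m - \ell,m + \ell)$, where $m$ and $\ell$ are functions of $\zeta$ and $\partial_c \ell < 0$. Define
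\[
\Gamma(\xi',\xi_c) = \frac{(1,-\xi')}{\xi_c}, \quad \xi' \in \R^{N-1},\ \xi_c \ne 0,
\]
and note that $\Gamma$ is injective. Differentiating $u(m \pm \ell,x') = c$ gives
\begin{equation} \label{grad}
\nabla u(a) = \Gamma\big(\nabla (m - \ell)(\zeta_0)\big), \qquad \nabla u(b) = \Gamma\big(\nabla (m + \ell)(\zeta_0)\big).
\end{equation}
Since $\Gamma(-\xi) = \sigma_e\, \Gamma(\xi)$, it suffices to show that $\nabla m(\zeta_0) = 0$.

Suppose not, and use the above rearrangement with $s = m(\zeta_0) > s(e)$. After shrinking $V$, the map $\Psi(\zeta) = (s + \ell(\zeta),x')$ is a $C^1$ diffeomorphism of $V$ onto a neighborhood of $\Psi(\zeta_0) = b$ in $\Omega$, with Jacobian bounded away from zero. By \eqref{grad}, $\Gamma(\nabla \ell(\zeta_0)) \ne \nabla u(b)$, so we may also assume that
\[
Q\big(\Gamma(\nabla \ell(\zeta)),\nabla u(\Psi(\zeta))\big) \ge \kappa > 0 \quad \text{for all } \zeta \in V.
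\]
For small $t$, the open set $V_t = \set{\zeta \in V : s < m(\zeta) < s + t}$ has measure at least $t/C$, and no merger occurs up to time $t$ for any $\zeta \in V$. If $\zeta \in V_t$, then our interval has come to rest at $(s - \ell,s + \ell)$ by time $t$. Since $\ell$ is strictly decreasing in $c$, this gives $u^t(\Psi(x',c)) = c$ for $(x',c) \in V_t$. Hence $\nabla u^t \circ \Psi = \Gamma(\nabla \ell)$ on $V_t$, and
\[
\int_\Omega Q(\nabla u^t,\nabla u)\, dx \ge \kappa\, |\Psi(V_t)| \ge t/C'.
\]
This contradicts Lemma \ref{L3}.
\end{proof}

Next we vary the direction of the chord.

\begin{lemma} \label{L5}
Let $[a,b]$ be a transversal advanced chord of direction $e$. Then $a$ lies in an annulus $\set{r < |x - z| < R}$, $0 \le r < R$, with the following properties:
\begin{itemize}
\item[\em (i)] $z \cdot e > s(e)$ and $B_R(z) \subset \Omega$,
\item[\em (ii)] $u(x) = U(|x - z|)$ in the closed annulus, where $U' < 0$ on $(r,R)$ and $U'(r) = U'(R) = 0$,
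\item[\em (iii)] $f(U(R)) < 0 \le f(U(r))$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a ball \emph{round} if $u$ and $|\nabla u|$ are positive constants on its boundary, and $u$ is strictly larger inside than on the boundary.

\emph{Step 1: $a$ and $b$ lie on the boundary of a round ball.} Let $c = u(a)$, $k = |\nabla u(a)|$, and $n = \nabla u(a)/k$. If $a'$ and $b'$ are close to $a$ and $b$ and $u(a') = u(b')$, then $[a',b']$ is again a transversal chord. It is advanced because $s(\cdot)$ is upper semicontinuous. So Lemma \ref{L4} gives $\nabla u(y) = k\, \sigma_{y-a}\, n$ for all $y$ near $b$ with $u(y) = c$. The function
\[
h(y) = \frac{|y - a|^2}{2\, (y - a) \cdot n} \qquad \text{satisfies} \qquad \nabla h(y) = -\frac{|y - a|^2}{2\, ((y - a) \cdot n)^2}\, \sigma_{y-a}\, n,
\]
so it is constant on the $C^1$ hypersurface $\set{u = c}$ near $b$. Set $\rho = h(b)$, $z = a + \rho\, n$, and $S = \partial B_\rho(z)$. We have shown that, near $b$,
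\begin{equation} \label{sphere}
\set{u = c} \text{ coincides with } S, \text{ and } \nabla u(y) = k\, (z - y)/\rho \text{ for } y \in S.
\end{equation}
A sphere is determined by two of its points and the normal at one of them. So exchanging the roles of $a$ and $b$ shows that \eqref{sphere} also holds near $a$. Note that $z \cdot e = \frac12\, (a + b) \cdot e > s(e)$.

Let $H = \set{y \in S : (y - z) \cdot e < 0}$, and let $y^\ast$ be the mirror image of $y$ in the hyperplane $\set{x \cdot e = z \cdot e}$. Let $H_0$ be the set of $y \in H$ such that $[y,y^\ast]$ is a chord of level $c$ and $\nabla u(y) = k\, (z - y)/\rho$. Then $a \in H_0$. For $y \in H_0$, the chord $[y,y^\ast]$ is advanced, and transversal by Lemma \ref{L4}. The previous paragraph applied to it shows that $H_0$ is open in $H$.

Now let $y \in H$ be a limit of points of $H_0$. Then $u \ge c$ on $[y,y^\ast]$, with equality at the endpoints, and $\partial_e u(y^\ast) < 0$. Suppose that $u = c$ at an interior point of this segment, and let $w$ be the last such point. Then $[w,y^\ast]$ is an advanced chord with $\partial_e u(w) = 0$, contradicting Lemma \ref{L4}. So $H_0$ is also closed in $H$. Thus $H_0 = H$, and $B_\rho(z)$ is round.

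\emph{Step 2: if $z \cdot e > s(e)$, then the set of $\rho$ for which $B_\rho(z)$ is round is open.} Let $B_\rho(z)$ be round, with $u = c$ and $|\nabla u| = k$ on its boundary. Its diameter in the direction $e$ is a transversal advanced chord. Applying Step 1 to the nearby chords on the same line gives round balls $B_{\rho(\tau)}(z(\tau))$ of level $\tau$ for all $\tau$ near $c$. The formulas in Step 1 show that $\rho(\tau)$ and $z(\tau)$ are continuous. Since
\[
u(y) = c - (k + o(1))\, (|y - z| - \rho) \quad \text{as } |y - z| \to \rho,
\]
we have $|y - z| = \rho - (\tau - c)/k + o(|\tau - c|)$ uniformly for $y \in \partial B_{\rho(\tau)}(z(\tau))$. The oscillation of $|y - z|$ over this sphere is $2\, |z(\tau) - z|$, so $z'(c) = 0$. The same argument applies at every nearby level. Hence $z(\tau) \equiv z$, and the radii $\rho(\tau)$ fill a neighborhood of $\rho$.

\emph{Step 3: conclusion.} Let $z$ and $\rho$ be as in Step 1, and let $(r,R)$ be the largest interval containing $\rho$ that consists of radii of round balls centered at $z$. Then (i) holds, and $u = U(|x - z|)$ in the closed annulus with $U \in C^1[r,R]$ and $U' < 0$ on $(r,R)$. Moreover, for every unit vector $e'$,
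\begin{equation} \label{inside}
z \cdot e' > s(e'), \quad y \in \partial B_R(z), \quad (y - z) \cdot e' < 0 \quad \implies \quad y \in \Omega.
\end{equation}
Indeed, if $y \in \partial\Omega$, then the next point $y'$ of $\partial\Omega$ on the ray from $y$ in the direction $e'$ satisfies $\frac12\, (y + y') \cdot e' \ge z \cdot e' > s(e')$, contrary to the definition of $s(e')$. In particular, $z - Re \in \Omega$, so $U(R) > 0$ if $f$ is singular.

If $U(R) = 0$, then $z - Re$ is an interior minimum point of $u$, so $U'(R) = 0$. If $U(R) > 0$, then $U'(R) = 0$ as well, since otherwise $B_R(z)$ would be round, contradicting Step 2 and maximality.

If $r = 0$, then $U'(r) = 0$ because $u \in C^1$. Suppose that $r > 0$ and $U'(r) < 0$. We have $u \ge U(r)$ in $B_r(z)$. The chord of direction $e$ ending at $z + re$ starts at a point $w \in \ov{B_r(z)}$, so it is advanced, and $\partial_e u(w) > 0$ by Lemma \ref{L4}. Hence $w$ is not a local minimum point, so $w = z - re$. Then $B_r(z)$ is round by Step 1, again contradicting maximality. This proves (ii).

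The function $\varrho^{N-1}\, |U'(\varrho)|^{p-1}$ vanishes at $r$, is positive on $(r,R)$, and has derivative $\varrho^{N-1} f(U(\varrho))$. So $f(U(r)) \ge 0$. Suppose that $f(U(R)) \ge 0$. Then, by \eqref{H} or by continuity, the positive function $v = u - U(R)$ satisfies $-\Delta_p\, v + K v^{p-1} \ge 0$ for some $K$ in a thin annulus with outer boundary $\partial B_R(z)$. Now (B) gives $U'(R) < 0$, contradicting (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\bar x = x - 2\, (x \cdot e - s)\, e$. If $x \cdot e > s \ge s(e)$ and $u(x) > c > u(\bar x)$, then the chord of level $c$ and direction $e$ through $x$ does not contain $\bar x$, so it is advanced. It therefore suffices to show that there is no advanced chord of direction $e$.

Suppose there is one. Lemmas \ref{L4} and \ref{L5} then give an annulus, whose outer ball we denote by $B = B_R(z)$. On $\partial B$ we have $\nabla u = 0$ and $u = c_0$, where $f(c_0) < 0$. Choose $\delta > 0$ such that $f(t) < 0$ for all $t$ in the domain of $f$ with $|t - c_0| \le 2\delta$.

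Let $\mathcal A$ be the family of all annuli with properties (i)--(iii) that contain a point $x \notin \ov B$ with $|u(x) - c_0| < \delta$. By (ii), each of them is a component of $\set{x \in \Omega : \nabla u(x) \ne 0}$, so they are pairwise disjoint. By (iii), $u > c_0 + 2\delta$ on the inner boundary of each, so each has width at least $\delta/L$. Thus $\mathcal A$ is finite. The closure of a member of $\mathcal A$ can meet $\partial B$ only along its outer sphere, which is different from $\partial B$. Since $N \ge 2$, these closures cover only a nowhere dense subset of $\partial B$.

Choose a unit vector $e' \ne e$ close to $e$ with $z \cdot e' > s(e')$. The set
\[
\set{y \in \partial B : (y - z) \cdot e' < 0 < (y - z) \cdot e}
\]
is nonempty and open in $\partial B$, and it lies in $\Omega$ by \eqref{inside}. So it contains a point $w$ that is the center of a ball $G \subset \Omega \cap \set{x \cdot e > s(e)}$ which meets no member of $\mathcal A$ and on which $|u - c_0| < \delta$.

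If $\partial_e u(x) > 0$ at some $x \in G \setminus \ov B$, then $u(x) > 0$ and $x$ is the initial point of an advanced chord, which is transversal by Lemma \ref{L4}. By Lemma \ref{L5}, $x$ would lie in a member of $\mathcal A$. Hence $\partial_e u \le 0$ in $G \setminus \ov B$. Since $e$ points out of $B$ at $w$, it follows that $u \le c_0$ at all points outside $B$ that are close enough to $w$. In a small ball tangent to $B$ from outside at $w$, the function $v = c_0 - u$ therefore satisfies
\[
v \ge 0, \qquad -\Delta_p\, v = -f(u) > 0, \qquad v(w) = 0.
\]
By (B), $\nabla u(w) \ne 0$. This is a contradiction since $w \in \partial B$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

From now on (F1) holds, so Theorem \ref{T3} applies. Constants do not depend on $\lambda$ or on the solution unless stated otherwise. We begin by showing that, for large $\lambda$, all solutions stay above the zeros of $f$ on a fixed ball. The use of a cone of monotonicity directions follows de Figueiredo et al.\ \cite{FLN}.

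\begin{lemma} \label{L6}
There are a ball $B_0$ with $\ov{B_0} \subset \Omega$ and numbers $\beta_1 > \beta$ and $\lambda_0 > 0$ such that every solution of \eqref{P} with $\lambda \ge \lambda_0$ satisfies $u \ge \beta_1$ in $B_0$.
\end{lemma}

\begin{proof}
Let $x_0 \in \partial\Omega$ be a point of $\ov\Omega$ farthest from the origin, and let $e_0 = x_0/|x_0| = \nu(x_0)$. Then $x_0$ is the only maximum point of $x \cdot e_0$ on $\ov\Omega$ and $(x_0,x_0,e_0) \notin \mathcal P$, so $s(e_0) < x_0 \cdot e_0$. By upper semicontinuity, there is a small $\delta > 0$ such that $x \cdot e > s(e)$ whenever $x \in B_\delta(x_0)$, $e \in S^{N-1}$, and $|e - e_0| < \delta$. We may assume that $y_0 = x_0 - \delta e_0/2$ lies in $\Omega$.

Let $B_0 = B_r(y_0)$ with $r$ small. Each segment from a point of $B_0$ to a point of $B_r(x_0)$ lies in $B_\delta(x_0)$ and has direction within $\delta$ of $e_0$. So Theorem \ref{T3} gives
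\[
\inf_{B_0} u \ge \sup_{B_r(x_0)} u.
\]
If the conclusion fails for this $B_0$, then there are solutions $u_j$ with parameters $\lambda_j \to \infty$ such that $u_j \le \beta + 1/j$ in $B_r(x_0)$. Set
\[
v_j(y) = u_j\big(x_0 + \lambda_j^{-1/p}\, y\big), \qquad \Omega_j = \lambda_j^{1/p}\, (\Omega - x_0) \subset \set{y \cdot e_0 < 0}.
\]
For fixed $K > 0$ and large $j$, (F1) gives $v_j \le 2\beta$ and $-\Delta_p\, v_j = f(v_j) \le \eta_j$ in $\Omega_j \cap B_K(0)$, where $\eta_j \to 0$.

Choose $\kappa > 0$ with $(\kappa + 1)(p - 1) > N - 1$, and let
\[
W(y) = 2\beta\, \frac{1 - |y - e_0|^{-\kappa}}{1 - 2^{-\kappa/2}}.
\]
On the half ball $\set{|y| \le 1,\ y \cdot e_0 \le 0}$, the function $W$ is nonnegative and $-\Delta_p\, W$ is bounded below by a positive constant. Also $W \ge 2\beta$ on its spherical boundary. By (A), $v_j(y) \le W(y/K)$ in $\Omega_j \cap B_K(0)$ for large $j$. Since $W(0) = 0$ and $K$ is arbitrary, $v_j \to 0$ uniformly on bounded sets.

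For large $j$, the ball $G = B_1(-2e_0)$ lies in $\Omega_j$. Since $f(0^+) < 0$, there is a $\gamma_0 > 0$ such that $-\Delta_p\, v_j \le -\gamma_0$ in $G$ for large $j$. Let $\tau > 0$ solve $-\Delta_p\, \tau = \gamma_0$ in $G$ with $\tau = 0$ on $\partial G$. By (A), $v_j \le \sup_G v_j - \tau$ in $G$. So $v_j(-2e_0) < 0$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
There is a $\kappa > 0$ such that $f(t) \ge \kappa\, t^{p-1}$ for $t \ge \beta_1$. By Lemma \ref{L6}, a solution with $\lambda \ge \lambda_0$ is positive in $\ov{B_0}$ and satisfies $-\Delta_p\, u \ge \lambda \kappa\, u^{p-1}$ there. Hence $\lambda \le \lambda_1(B_0)/\kappa$ by (D).
\end{proof}

For the rest of the paper we assume (F1)--(F3), and write
\[
\Lambda = \lambda^{1/(p-1)}, \qquad g(t) = f(t)/t^{p-1}.
\]
Integrating (F2) gives $f(t) \ge -C t^{-\alpha}$ near $0$. Together with (F1) and (F3), this gives constants $\gamma, M > 0$ such that
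\begin{gather}
\label{f1} f(t) \ge \gamma \quad \text{for } t \ge \beta_1, \qquad f(t) \ge \gamma - M t^{-\alpha} \quad \text{for } t > 0,\\
\label{f2} t^p\, g'(t) = t f'(t) - (p-1) f(t) \le M t^{-\alpha} - \gamma \quad \text{for a.e.\ } t > 0.
\end{gather}
Moreover, for some $T > \beta_1$,
\begin{equation} \label{f3}
g \text{ is decreasing on } [T,\infty), \qquad \sup_{(0,t]} f \le C f(t) \quad \text{for } t \ge T.
\end{equation}
For a fixed smooth bounded domain $D$, let $\phi_D$ and $\mu$ be given by Lemma \ref{L2} with these $\alpha$ and $\gamma$. For large $\lambda$ we have $M (\Lambda \phi_D)^{-\alpha} \le \mu\, d_D^{-\alpha}$, so \eqref{f1} gives
\begin{equation} \label{sub}
x \in D, \quad t \ge \Lambda \phi_D(x) \quad \implies \quad \lambda f(t) \ge -\Delta_p\, (\Lambda \phi_D)(x).
\end{equation}
We now spread the estimate of Lemma \ref{L6} over $\Omega$ by a sweeping argument (cf.\ Cl\'{e}ment and Sweers \cite{ClS}), and then apply Lemma \ref{L1}.

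\begin{lemma} \label{L7}
There are $C, \delta > 0$ such that, for all large $\lambda$, every solution of \eqref{P} satisfies
\begin{itemize}
\item[\em (i)] $u \ge \Lambda d/C$ in $\Omega$,
\item[\em (ii)] $\dfrac{1}{C d} \le \dfrac{|\nabla u|}{u} \le \dfrac{C}{d}$ in $\set{d < \delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Shrinking $B_0 = B_r(y_0)$, we may assume that $d$ is smooth on $\set{d \le 2r}$ and that $\Omega_r = \set{d > r}$ is connected and contains $y_0$. Set $\psi_y = \Lambda\, \phi_{B_r(0)}(\cdot - y)$, so that
\begin{equation} \label{psi}
\psi_y(x) \ge \Lambda\, (r - |x - y|)/C \quad \text{in } B_r(y).
\end{equation}
Let $Y$ be the set of $y \in \Omega_r$ such that $u \ge \psi_y$ in $B_r(y)$. It is closed in $\Omega_r$. By Lemma \ref{L6} and \eqref{f1}, $-\Delta_p\, u \ge \lambda \gamma \ge -\Delta_p\, \psi_{y_0}$ in $B_0$, so $y_0 \in Y$ by (A).

Let $y \in Y$. At a zero of $u$ in $\Omega$ the gradient of $u$ vanishes, so \eqref{psi} shows that $u$ has no zero on $\partial B_r(y)$. By \eqref{sub}, $-\Delta_p\, u \ge -\Delta_p\, \psi_y$ in $B_r(y)$. Hence (A) gives
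\[
u \ge \psi_y + \min_{\partial B_r(y)} u > \psi_y \quad \text{in } \ov{B_r(y)}.
\]
So $Y$ is also open, and $Y = \Omega_r$. By continuity, $u \ge \psi_y$ whenever $d(y) \ge r$. If $d(x) \ge r$, take $y = x$ in \eqref{psi}. If $d(x) < r$, take $y$ on the normal through $x$ with $d(y) = r$, so that $r - |x - y| = d(x)$. This proves (i).

Let $H = \max u$ and $w = u/H$. By (i), $H \ge \Lambda/C$, so \eqref{f1} and (i) give
\[
-\Delta_p\, w = \frac{\lambda f(u)}{H^{p-1}} \ge -C \Lambda^{-\alpha} d^{-\alpha}.
\]
For large $\lambda$ we have $T \le u \le H$ in $B_0$, so $-\Delta_p\, u \ge \lambda g(H)\, u^{p-1}$ there by \eqref{f3}. Hence $\lambda g(H) \le \lambda_1(B_0)$ by (D). Using \eqref{f3} again,
\[
-\Delta_p\, w \le C \lambda g(H) \le C \lambda_1(B_0) \quad \text{in } \Omega.
\]
Since $\max w = 1$, Lemma \ref{L1} applies to $w$ with a fixed $K$ for all large $\lambda$. This gives (ii).
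\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence results of this kind are known (see \cite{Hai,LSY}), and we include a short proof under our hypotheses. Fix $\lambda$ so large that \eqref{sub} holds for $D = \Omega$. For large $H$, let
\[
\mathcal K = \set{v \in C(\ov\Omega) : \Lambda \phi_\Omega \le v \le H}.
\]
For $v \in \mathcal K$ we have $|f(v)| \le C_H\, d^{-\alpha}$. Let $\mathcal T v \in W^{1,p}_0(\Omega)$ solve $-\Delta_p\, (\mathcal T v) = \lambda f(v)$. By (C), dominated convergence, and uniqueness for this Dirichlet problem, $\mathcal T : \mathcal K \to C(\ov\Omega)$ is compact and continuous. By \eqref{sub}, \eqref{f3}, and (A),
\[
\Lambda \phi_\Omega \le \mathcal T v \le C\, (\lambda f(H))^{1/(p-1)},
\]
and the right-hand side is at most $H$ for large $H$ by (F3). Schauder's theorem gives a fixed point of $\mathcal T$. It lies in $C^1(\ov\Omega)$ by (C), so it is a positive solution of \eqref{P}.

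To prove uniqueness, let $u$ and $v$ be solutions with $\lambda$ so large that Lemma \ref{L7} applies. Then $u/v$ and $v/u$ are bounded. So $(u^p - v^p)/u^{p-1}$ and $(v^p - u^p)/v^{p-1}$ are Lipschitz functions vanishing on $\partial\Omega$. We test the equations for $u$ and $v$ with them, respectively, and add. With $\xi = \nabla u/u$ and $\eta = \nabla v/v$, this gives the D\'{\i}az--Sa\'{a} identity
\begin{equation} \label{DS}
\int_\Omega \big[u^p\, Q(\xi,\eta) + v^p\, Q(\eta,\xi)\big]\, dx = \lambda \int_\Omega \big(g(u) - g(v)\big)\, (u^p - v^p)\, dx.
\end{equation}
Set
\[
m = \min \set{u,v}, \qquad \varrho = \frac{\max \set{u,v}}{\min \set{u,v}}, \qquad \chi = \varrho^{p/2} - 1.
\]
The function $\chi$ is bounded and locally Lipschitz in $\Omega$, with $|\nabla \chi|^2 \le (p^2/4)\, \varrho^p\, |\xi - \eta|^2$ a.e. In particular, $d\, |\nabla \chi|$ is bounded.

The integrand on the left-hand side of \eqref{DS} is nonnegative. In $\set{d < \delta}$, \eqref{Q} and Lemma \ref{L7} give
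\begin{equation} \label{left}
u^p\, Q(\xi,\eta) + v^p\, Q(\eta,\xi) \ge \frac1C\, m^p \varrho^p\, d^{2-p}\, |\xi - \eta|^2 \ge \frac{1}{C'}\, \Lambda^p\, d^2\, |\nabla \chi|^2.
\end{equation}
For the right-hand side, \eqref{f2} gives
\begin{align*}
\big(g(u) - g(v)\big)\, (u^p - v^p) & \le (M m^{-\alpha} - \gamma)\, m^p\, (\varrho^p - 1) \int_m^{\varrho m} t^{-p}\, dt\\
& = \frac{M m^{1-\alpha} - \gamma m}{p - 1}\, (1 - \varrho^{1-p})\, (\varrho^p - 1).
\end{align*}
The quotient $(1 - \varrho^{1-p})(\varrho^p - 1)/(\varrho^{p/2} - 1)^2$ has finite positive limits as $\varrho \to 1$ and as $\varrho \to \infty$. So it lies between two positive constants depending only on $p$. Also, $M m^{1-\alpha} - \gamma m \le C - \gamma m/2$ since $0 < \alpha < 1$. By Lemma \ref{L7} (i), it follows that
\begin{equation} \label{right}
\big(g(u) - g(v)\big)\, (u^p - v^p) \le C \chi^2 - \frac1C\, \Lambda\, d\, \chi^2 \quad \text{in } \Omega.
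\end{equation}
Since $\Lambda^p = \lambda \Lambda$, combining \eqref{DS}--\eqref{right} yields
\begin{equation} \label{main}
\Lambda \left(\int_{\set{d < \delta}} d^2\, |\nabla \chi|^2\, dx + \int_\Omega d\, \chi^2\, dx\right) \le C \int_\Omega \chi^2\, dx.
\end{equation}

Finally, fix a smooth vector field $X$ on $\ov\Omega$ that equals $d\, \nabla d$ near $\partial\Omega$ and vanishes on $\set{d \ge \delta}$. Then $|X| \le C d$ and $\operatorname{div} X \ge 1 - C d$ in $\Omega$. The field $\chi^2 X$ is Lipschitz and vanishes on $\partial\Omega$, so
\[
\int_\Omega (1 - C d)\, \chi^2\, dx \le -2 \int_\Omega \chi\, X \cdot \nabla \chi\, dx \le \frac12 \int_\Omega \chi^2\, dx + C \int_{\set{d < \delta}} d^2\, |\nabla \chi|^2\, dx.
\]
Thus $\int_\Omega \chi^2\, dx$ is at most a constant times the expression in parentheses in \eqref{main}. Hence
\[
\Lambda \int_\Omega \chi^2\, dx \le C \int_\Omega \chi^2\, dx,
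\]
where $C$ is independent of $\lambda$, $u$, and $v$. For $\Lambda > C$ this forces $\chi \equiv 0$, that is, $u = v$.
\end{proof}

\end{document}
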